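\documentclass[11pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Hurwitz orbits and double Hurwitz formulas]
{Weighted enumeration of Hurwitz orbits and double Hurwitz formulas for reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 20F55, 20F36, 14H30}
\keywords{reflection groups, Hurwitz numbers, Hurwitz action}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\mov}{Mov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathcal{F}}

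\begin{document}

\begin{abstract}
Hurwitz's formula for minimal transitive factorizations has an analogue for reflection groups,
which Douvropoulos, Lewis and Morales established case by case. We obtain a more general formula
without using the classification. We first show that each Hurwitz orbit of genus zero
factorizations, in any finite unitary group, satisfies a weighted recursion. We then solve this
recursion when all factors but one are reflections. This gives the genus zero double Hurwitz
numbers of every finite complex reflection group, as well as the cardinality of each orbit.
From type D we deduce a subtraction-free formula for the classical double Hurwitz numbers in genus one.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\in\mathfrak{S}_n$ have cycles of lengths $\lambda_1,\dots,\lambda_m$. According to Hurwitz
\cite{hurwitz,gj0}, the number of transitive factorizations of $g$ into $n+m-2$ transpositions is
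\[
  (n+m-2)!\; n^{m-3}\prod_{i=1}^m \frac{\lambda_i^{\lambda_i}}{(\lambda_i-1)!}.
\]
Douvropoulos, Lewis and Morales \cite{dlm1,dlm2,dlm3} found an analogue for a well-generated
reflection group $W$ and a parabolic quasi-Coxeter element $g$. Their statement is uniform, but its
proof relies on the classification, on the classical Hurwitz formulas in genus $0$ and $1$, and on
computer calculations for the exceptional groups. The problem of finding a case-free proof was left open.
We solve it, and we go on to the {\it double} Hurwitz numbers of $W$, for which
no uniform formula was known as far as we are aware.

Our argument has some resemblance to the work of Josuat-Verg\`es \cite{jv} on reduced factorizations of a Coxeter
element $c$. Refining the recursion of Deligne \cite{deligne} and Reading \cite{reading}, he gives a
weight to one step of the factorization, sums along the orbits of conjugation by $c$ to reduce to
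subgroups of smaller rank, and does so in each equivalence class separately. We sum along Hurwitz orbits, for
an arbitrary product $g$. The main ingredient is to lift the factors to affine isometries. A power of
the conjugation by $g$ then becomes a translation along the fixed space of $g$, and comparing
translations tells us which weight to use.

In Section~\ref{secorb}, this yields the identity
\[
  k\cdot\#\mathcal{O}=\binom M2\sum_{f\in\mathcal{O}}\wt(f)
\]
for any Hurwitz orbit $\mathcal{O}$ of genus zero factorizations with $M$ factors in a finite unitary
group. Here $k$ is the dimension of the fixed space of the product, when the factors have no common
fixed vector. The weight vanishes unless multiplying the first two factors lowers the rank.

In Section~\ref{secdouble}, we solve this recursion in a finite complex reflection group $W$ acting on
$\mathbb{C}^n$. Let $\ell(x)$ be the codimension of the fixed space of $x$. Let $C$ be a conjugacy
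class, and consider the factorizations $g=wt_1\cdots t_N$ where $w\in C$, the $t_i$ are
$N=2n-\ell(w)-\ell(g)$ reflections, and the factors have no common fixed vector. Their number is
\[
  N!\sum_{w\in C}\;\sum_{u\leq w,\;u\leq g}\;\sum_{X}\;
  \rho(u^{-1}w)\,\rho(u^{-1}g)\,\frac{I(w)\,I(g)}{I(u)\,\det(1-wu^{-1}g\,r_X)}.
\]
In this formula, $\leq$ is the absolute order, $\ell(x)!\,\rho(x)$ counts reduced factorizations of $x$,
$I(x)$ is the product of the nonzero eigenvalues of $1-x$, and $r_X$ is the product of a set $X$ of
reflections (see Theorem~\ref{double}). More precisely, we get the cardinality of each Hurwitz orbit.

Section~\ref{secspecial} contains two consequences. The case $w=1$ gives the formula of
\cite{dlm3}. Types A and D give a formula for the double Hurwitz numbers of $\mathfrak{S}_n$
\cite{gjv} that has the same shape in genus $0$ and genus $1$.

\section{Definitions}

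Let $G$ be a finite group acting by unitary maps on a finite-dimensional Hermitian space $V$. The
action need not be faithful, and real representations are complexified. For subspaces
$B\subseteq A$, we write $A\ominus B=A\cap B^\perp$, and $\pi_A$ is the orthogonal projection on $A$.
A {\it common fixed vector} always means a nonzero one.

\begin{defi}
For $x\in G$, let $\mov(x)=\im(1-x)=\fix(x)^\perp$ and $\ell(x)=\dim\mov(x)$. Let $I(x)$ be the
determinant of $1-x$ on $\mov(x)$, so that $I(1)=1$. We write $u\leq x$ if
$\ell(u)+\ell(u^{-1}x)=\ell(x)$.
\end{defi}

We always have $\mov(xy)\subseteq\mov(x)+\mov(y)$. So $u\leq x$ implies
$\mov(x)=\mov(u)\oplus\mov(u^{-1}x)$. In a finite Coxeter group, $\ell$ is the reflection length
\cite{carter} and $\leq$ is the absolute order. The elements below a Coxeter element are then the
noncrossing partitions.

\begin{defi}
A {\it factorization} of $g$ is a sequence $f=(g_1,\dots,g_M)$ in $G$ with $g_1\cdots g_M=g$. We set
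\[
  \mov(f)=\sum_{i=1}^M\mov(g_i),\qquad \rk(f)=\dim\mov(f),\qquad E(f)=\mov(f)\ominus\mov(g).
\]
The {\it defect} of $f$ is
\[
  \delta(f)=\ell(g_1)+\dots+\ell(g_M)+\ell(g)-2\rk(f),
\]
and $f$ is {\it planar} (or has {\it genus zero}) if $\delta(f)=0$.
\end{defi}

The space $\mov(f)$ is stable under each $g_i$, and its orthogonal complement is the common fixed space.
To explain the terminology, take a transitive factorization in $\mathfrak{S}_n$. Then $\rk(f)=n-1$,
and the Riemann--Hurwitz formula says that $\delta(f)$ is twice the genus of the associated covering.

The braid group $B_M$ acts on factorizations by the {\it Hurwitz moves}
\[
  \sigma_i(\dots,g_i,g_{i+1},\dots)=(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots).
\]
They preserve the product, the subgroup generated by the factors, and the multiset of their
conjugacy classes. Hence they preserve $\mov(f)$, $E(f)$ and $\delta(f)$. The braid
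$\sigma_1\cdots\sigma_{M-1}$ sends $f$ to $(gg_Mg^{-1},g_1,\dots,g_{M-1})$. So the {\it full twist}
$\Delta^2=(\sigma_1\cdots\sigma_{M-1})^M$ conjugates every factor by $g$. Likewise, $\sigma_1^2$
conjugates the first two factors by $g_1g_2$. These facts hold in any group.

We will use them in $V\rtimes G$, where $(z,x)$ acts on $V$ by $v\mapsto xv+z$. Such an element
has a fixed point exactly when $z\in\mov(x)$, and this property is stable under conjugation.

\begin{defi}
The space of {\it lifts} of $f$ is the external direct sum $Z(f)=\bigoplus_i\mov(g_i)$. A lift
$z=(z_1,\dots,z_M)$ is identified with the sequence of the elements $(z_i,g_i)\in V\rtimes G$.
We define $\partial_f:Z(f)\to V$ and $\kappa_f:V\to Z(f)$ by
\[
  \partial_f(z)=\sum_{i=1}^M g_1\cdots g_{i-1}z_i,\qquad
  \kappa_f(v)=\big((1-g_1)v,\dots,(1-g_M)v\big).
\]
\end{defi}

The product of the lift $z$ is $(\partial_f(z),g)$, and its conjugate by the translation $(v,1)$ is
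$z+\kappa_f(v)$. The Hurwitz action in $V\rtimes G$ gives a linear map $\beta:Z(f)\to Z(\beta f)$ for each
braid $\beta$. This action preserves products and commutes with simultaneous conjugation, so that
\begin{equation}\label{equivariance}
  \partial_{\beta f}\,\beta=\partial_f,\qquad \beta\,\kappa_f=\kappa_{\beta f}.
\end{equation}
We also have $\partial_f\kappa_f=1-g$. The inequality in the next statement is due to Scott \cite{scott}.

\begin{prop}\label{scott}
The image of $\partial_f$ is $\mov(f)$, and $\kappa_f$ maps $E(f)$ injectively to $\ker\partial_f$.
We have $\delta(f)\geq0$, with equality if and only if $\kappa_f(E(f))=\ker\partial_f$.
\end{prop}

\begin{proof}
The first claim follows by induction on $i$ from
\begin{equation}\label{triang}
  g_1\cdots g_{i-1}z_i=z_i+\sum_{j<i}(g_j-1)g_{j+1}\cdots g_{i-1}z_i .
\end{equation}
The kernel of $\kappa_f$ is $\mov(f)^\perp$, and $\partial_f\kappa_f=1-g$ vanishes on $E(f)$. This
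gives the second claim. Finally, $\dim\ker\partial_f=\sum_i\ell(g_i)-\rk(f)$ and
$\dim E(f)=\rk(f)-\ell(g)$, and the difference is $\delta(f)$.
\end{proof}

Given subspaces $A_1,\dots,A_m$, choose an orthonormal basis in each one. We denote by
$[A_1,\dots,A_m]$ the Gram determinant of all these vectors. It does not depend on the bases or on
the order of the $A_i$. It is positive if the sum of the $A_i$ is direct, and zero otherwise.
For a unit vector $d$, we have
\begin{equation}\label{gramstep}
  [A_1,\dots,A_m,\mathbb{C}d]=[A_1,\dots,A_m]\cdot\dist(d,A_1+\dots+A_m)^2 .
\end{equation}

\section{Orbits of planar factorizations}\label{secorb}

Let $f=(g_1,\dots,g_M)$ be a factorization of $g$ with $M\geq2$. We compare it with
$f'=(g_1g_2,g_3,\dots,g_M)$ by means of the two spaces
\[
  D=\big(\mov(g_1)+\mov(g_2)\big)\ominus\mov(g_1g_2),\qquad U=\mov(f)\ominus\mov(f').
\]
Note that $\mov(f)=\mov(f')+D$ and $U\subseteq E(f)$.

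\begin{lemm}\label{merge}
The map $\pi_D$ is injective on $U$, and
\[
  \delta(f)=\delta(f')+\delta(g_1,g_2)+2(\dim D-\dim U).
\]
So $f$ is planar if and only if $f'$ and $(g_1,g_2)$ are planar and $\dim U=\dim D$.
\end{lemm}

\begin{proof}
A vector of $U$ which is orthogonal to $D$ is orthogonal to $\mov(f)$, so it is zero.
Let $e=\ell(g_1)+\ell(g_2)-\ell(g_1g_2)$. From the definitions, $\delta(f)-\delta(f')=e-2\dim U$ and
$\delta(g_1,g_2)=e-2\dim D$. This proves the identity, and the three terms in its right-hand side are nonnegative.
\end{proof}

\begin{defi}
By the lemma, $\pi_U\pi_D$ restricts to a positive definite operator on $U$. Let $Q(f)$ be the
endomorphism of $E(f)$ that is the inverse of this operator on $U$, and zero on $E(f)\ominus U$.
The {\it weight} $\wt(f)$ is the trace of $Q(f)$.
\end{defi}

Suppose that $f$ is planar. If $D=0$ then $\wt(f)=0$. If $D$ is spanned by a unit vector $d$, then
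$U$ is a line and
\begin{equation}\label{wtline}
  \wt(f)=\frac{1}{\|\pi_Ud\|^2}=\frac{1}{\dist(d,\mov(f'))^2}.
\end{equation}

\begin{theo}\label{recursion}
Let $\mathcal{O}$ be a Hurwitz orbit of planar factorizations with $M\geq2$ factors, and let $E$ be
the space $E(f)$ common to all $f\in\mathcal{O}$. Then
\[
  \#\mathcal{O}\cdot\id_E=\binom M2\sum_{f\in\mathcal{O}}Q(f).
\]
In particular,
\begin{equation}\label{rec}
  \dim E\cdot\#\mathcal{O}=\binom M2\sum_{f\in\mathcal{O}}\wt(f).
\end{equation}
\end{theo}

The proof consists in evaluating a cocycle on the full twist in two ways. By Proposition~\ref{scott},
we can choose for each $f\in\mathcal{O}$ a linear map $s_f:E\to Z(f)$ such that
$\partial_fs_f=\id_E$. By \eqref{equivariance}, the map $\beta s_f-s_{\beta f}$ takes its values in
$\ker\partial_{\beta f}$. Since $\beta f$ is planar, there is a unique endomorphism $c(\beta,f)$ of $E$ with
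\[
  \beta s_f=s_{\beta f}+\kappa_{\beta f}\,c(\beta,f).
\]
Let $K(\beta)=\sum_{f\in\mathcal{O}}c(\beta,f)$, and let $p=\#G$. We will use the fact that
\begin{equation}\label{power}
  (z,x)^p=\big(p\,\pi_{\fix(x)}z,\,1\big)\qquad\text{for all }(z,x)\in V\rtimes G .
\end{equation}

\begin{lemm}\label{hom}
We have $K(\beta'\beta)=K(\beta')+K(\beta)$ for all braids $\beta,\beta'$.
\end{lemm}

\begin{proof}
Applying $\beta'$ to the definition of $c(\beta,f)$ and using \eqref{equivariance}, we find
\[
  c(\beta'\beta,f)=c(\beta',\beta f)+c(\beta,f).
\]
Now sum over $f$. The map $f\mapsto\beta f$ permutes $\mathcal{O}$.
\end{proof}

\begin{lemm}\label{twist}
We have $K(\Delta^2)=\#\mathcal{O}\cdot\id_E$.
\end{lemm}

\begin{proof}
The braid $\Delta^{2p}$ fixes each $f\in\mathcal{O}$. For $v\in E$, the lift $s_f(v)$ has product
$(v,g)$, and $v$ is fixed by $g$. So $\Delta^{2p}$ conjugates this lift by $(v,g)^p=(pv,1)$. This
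means that $c(\Delta^{2p},f)=p\id_E$. We conclude with Lemma~\ref{hom}.
\end{proof}

\begin{lemm}\label{local}
We have $K(\sigma_1^2)=\sum_{f\in\mathcal{O}}Q(f)$.
\end{lemm}

\begin{proof}
It suffices to show that $c(\sigma_1^{2p},f)=p\,Q(f)$. Let $v\in E$ and $z=s_f(v)$. The braid
$\sigma_1^{2p}$ fixes $f$, and it conjugates the first two factors of $z$ by $(z_1+g_1z_2,g_1g_2)^p$.
The vector $z_1+g_1z_2$ lies in the orthogonal sum of $\mov(g_1g_2)$ and $D$. So \eqref{power}
shows that this power is the translation by $py$, where $y=\pi_D(z_1+g_1z_2)$. Therefore
$c(\sigma_1^{2p},f)v=pv'$, where $v'\in E$ satisfies
\[
  \kappa_f(v')=\big((1-g_1)y,\,(1-g_2)y,\,0,\dots,0\big).
\]
In other words, $v'-y$ is fixed by $g_1$ and $g_2$, and $v'$ is fixed by $g_3,\dots,g_M$. Since
$y$ is fixed by $g_1g_2$, so is $v'$, and we get $v'\in U$. Since $v'-y$ is orthogonal to $D$, we
also get $\pi_Dv'=y$.

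On the other hand, the terms with $i\geq3$ in $v=\partial_f(z)$ belong to $\mov(f')$, and so does
$z_1+g_1z_2-y$. Hence $\pi_Uv=\pi_Uy=\pi_U\pi_Dv'$, which means that $v'=Q(f)v$.
\end{proof}

The theorem follows from these three lemmas.

\begin{proof}[Proof of Theorem~\ref{recursion}]
The generators $\sigma_i$ are conjugate in $B_M$, so $K(\sigma_i)=K(\sigma_1)$ by Lemma~\ref{hom}.
The full twist is a product of $M(M-1)$ generators. Thus $K(\Delta^2)=\binom M2K(\sigma_1^2)$, and we
apply Lemmas~\ref{twist} and~\ref{local}.
\end{proof}

For example, the identity of $\mathfrak{S}_3$ has $24$ transitive factorizations into four
transpositions, and $\dim E=2$. Six of them have $g_1=g_2$ and weight $1/\sin^2(\pi/3)$, and the
others have weight $0$. Equation~\eqref{rec} reads $2\cdot24=\binom42\cdot6\cdot\frac43$.

\begin{rema}
Summing a cocycle over an orbit is the usual transfer of group cohomology. For symmetric groups,
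recursions of a similar kind come from relations between divisors on spaces of rational functions,
see Kazarian and Lando \cite{kl}. Note also that $E=0$ when $g$ is a Coxeter element. So
Theorem~\ref{recursion} is empty in the situation of \cite{jv}, and the two recursions complement each other.
\end{rema}

\section{Generating functions of Hurwitz classes and double Hurwitz numbers}\label{secdouble}

From now on, $W$ is a finite group of unitary maps of $V$ generated by {\it reflections}, i.e.
by elements $t$ with $\ell(t)=1$. We fix $g\in W$.

A {\it marked factorization} has one marked factor, which is any element of $W$, and its other factors
are reflections. Under a Hurwitz move, the mark follows its factor. These objects fit in the previous
section with $G=W\times\mathbb{Z}/2$ acting through $W$, the second coordinate being the mark.

\begin{defi}
Let $\F(l,N)$ be the set of planar marked factorizations of $g$ having $N$ unmarked factors, and a marked
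factor $w$ with $\ell(w)=l$. Let $\F_1(l,N)$ be the subset where the mark is in first position.
A function $\varphi:\F(l,N)\to\mathbb{C}$ is {\it invariant} if it is constant on Hurwitz orbits.
A {\it Hurwitz class} is the intersection of an orbit with $\F_1(l,N)$.
\end{defi}

For instance, an invariant function may depend on the subgroup generated by the factors and on the
number of factors in each conjugacy class. All $f\in\F(l,N)$ have the same value of $\dim E(f)$, namely
\[
  k=\tfrac12\big(l+N-\ell(g)\big).
\]

\begin{defi}
A {\it normal factorization} of type $(a,b,c)$ is an element of $\F_1(l,N)$ written in the form
\[
  f=(w,\;t_1,\dots,t_b,\;r_1,r_1^{-1},\dots,r_a,r_a^{-1},\;s_1,\dots,s_c),
\]
where $u=wt_1\cdots t_b$ satisfies $\ell(u)=\ell(w)-b$ and $\ell(g)=\ell(u)+c$. The type is regarded as
part of the data. With $Y=\mov(w)\ominus\mov(u)$, we set
\[
  \Gamma(f)=\big[\mov(g),\,Y,\,\mov(r_1),\dots,\mov(r_a)\big].
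\]
\end{defi}

The conditions on $\ell$ give $u\leq w$, $u\leq g$, $\dim Y=b$ and $k=a+b$. They also give
$\mov(t_i)\subseteq\mov(w)$ and $\mov(s_i)\subseteq\mov(g)$, so that
\[
  \mov(f)=\mov(g)+Y+\mov(r_1)+\dots+\mov(r_a).
\]
Consequently, a sequence of this form is planar if and only if $\Gamma(f)\neq0$.

\begin{theo}\label{classes}
For any invariant function $\varphi$, we have
\[
  \sum_{f\in\F_1(l,N)}\varphi(f)\;=\;N!\sum_{f\text{ normal}}\frac{\varphi(f)}{2^a\,a!\,b!\,c!\;\Gamma(f)},
\]
where $(a,b,c)$ is the type of $f$. In particular, each Hurwitz class contains a normal
factorization, and its cardinality is obtained by taking for $\varphi$ the indicator function of its orbit.
\end{theo}

For real groups and $w=1$, the existence of a normal factorization in each class is a special
case of a result by Lewis and Reiner \cite{lr}. The proof of the theorem is an induction on $k$, and
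the next three lemmas provide its step. Let $H$ be the left-hand side. Let $A$ (respectively, $B$)
be the sum of $\varphi(f)\wt(f)$ over the $f\in\F(l,N)$ whose mark is in first (respectively, third)
position, with $B=0$ if $N=1$.

\begin{lemm}\label{step}
If $N\geq1$, we have $kH=NA+\binom N2B$.
\end{lemm}

\begin{proof}
The move $\sigma_j$ exchanges the factorizations marked in position $j$ with those marked in
position $j+1$. So the sum of $\varphi$ over $\F(l,N)$ is $(N+1)H$. For $j\neq2$, this move changes
neither $D$ nor $U$, hence it preserves the weight. So the sum of $\varphi\cdot\wt$ is $2A+(N-1)B$.
Multiplying \eqref{rec} by the value of $\varphi$ and summing over orbits gives
$k(N+1)H=\binom{N+1}2\big(2A+(N-1)B\big)$.
\end{proof}

Let us see when the weight is nonzero. Suppose that $f$ is planar and begins with $(x,t)$, where
$t$ is a reflection. By Lemma~\ref{merge}, the pair $(x,t)$ is planar, which means that
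$2\dim D=\ell(x)+1-\ell(xt)$. As $\ell(xt)\geq\ell(x)-1$, we obtain
\begin{equation}\label{nonzero}
  D\neq0\quad\Longleftrightarrow\quad\ell(xt)=\ell(x)-1 .
\end{equation}
Whenever $\ell(xt)=\ell(x)-1$, we have $\mov(x)=\mov(xt)\oplus\mov(t)$, the pair is planar, and $D$
is the line $\mov(x)\ominus\mov(xt)$. In this case, Lemma~\ref{merge} says that $f$ is planar if and
only if $f'$ is planar and $D\not\subseteq\mov(f')$.

\begin{lemm}\label{lemA}
Let $k\geq1$, and assume that Theorem~\ref{classes} holds for $k-1$. Then
\[
  NA=N!\sum_{f\text{ normal}}\frac{b\;\varphi(f)}{2^a\,a!\,b!\,c!\;\Gamma(f)} .
\]
\end{lemm}

\begin{proof}
Both sides vanish if $l=0$, so let $l\geq1$. Take $f'\in\F(l-1,N-1)$, with marked factor $w'$ in any
position. For a reflection $t$ such that $\ell(w't^{-1})=l$, let $d_t$ be a unit vector in the line
$\mov(w't^{-1})\ominus\mov(w')$. Say that such a $t$ is {\it admissible} if $d_t\notin\mov(f')$. Let
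$f'[t]$ be obtained by replacing $w'$ with the pair $(w't^{-1},t)$, whose first entry is marked.
For admissible $t$, this adds $2$ to the sum of the lengths and $1$ to the rank, so $f'[t]\in\F(l,N)$. Define
\[
  \varphi_A(f')=\sum_{t\text{ admissible}}\frac{\varphi(f'[t])}{\dist(d_t,\mov(f'))^2}.
\]

We claim that $\varphi_A$ is invariant. A move on $f'$ that does not involve the mark is also a move on
$f'[t]$. Writing $w=w't^{-1}$, the moves $(w',x)\mapsto(w'xw'^{-1},w')$ and $(x,w')\mapsto(xw'x^{-1},x)$
correspond to
\[
  (w,t,x)\mapsto(w'xw'^{-1},w,t),\qquad (x,w,t)\mapsto(xwx^{-1},xtx^{-1},x),
\]
and each of these is a product of two Hurwitz moves. In the first case, $t$ and $d_t$ are unchanged. In the
second case, they are replaced with $xtx^{-1}$ and $xd_t$. The distance to $\mov(f')$ stays the same,
because $x$ is unitary and stabilizes this space. This proves the claim.

By \eqref{wtline} and \eqref{nonzero}, $A$ is the sum of $\varphi_A$ over $\F_1(l-1,N-1)$, and we can
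evaluate it with the induction hypothesis. The map $(f',t)\mapsto f=f'[t]$ is a bijection from the pairs
where $f'$ is normal of type $(a,b-1,c)$ and $t$ is admissible, to the normal factorizations of type $(a,b,c)$.
The space $Y$ of $f$ is the orthogonal sum of that of $f'$ and $\mathbb{C}d_t$. So \eqref{gramstep} gives
$\Gamma(f)=\Gamma(f')\dist(d_t,\mov(f'))^2$, and
\[
  A=(N-1)!\sum_{f\text{ normal},\;b\geq1}\frac{\varphi(f)}{2^a\,a!\,(b-1)!\,c!\;\Gamma(f)} .\qedhere
\]
\end{proof}

\begin{lemm}\label{lemB}
Under the same hypotheses,
\[
  \binom N2B=N!\sum_{f\text{ normal}}\frac{a\;\varphi(f)}{2^a\,a!\,b!\,c!\;\Gamma(f)} .
\]
\end{lemm}

\begin{proof}
Both sides vanish if $N=1$, so let $N\geq2$. For a reflection $r$, let $d_r$ be a unit vector of
$\mov(r)$. For $f''\in\F(l,N-2)$, define
\[
  \varphi_B(f'')=\sum_{r\,:\;d_r\notin\mov(f'')}\frac{\varphi(r,r^{-1},f'')}{\dist(d_r,\mov(f''))^2}.
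\]
This function is invariant, since a move on $f''$ is a move on $(r,r^{-1},f'')$. By \eqref{nonzero},
a factorization beginning with two reflections has a nonzero weight only if they are inverse to each
other. So $B$ is the sum of $\varphi_B$ over $\F_1(l,N-2)$, and the induction hypothesis applies.

Two Hurwitz moves turn $(r,r^{-1},x)$ into $(x,r,r^{-1})$. Thus, if $f''$ is normal of type $(a-1,b,c)$,
we can slide the pair $(r,r^{-1})$ to the position following $w,t_1,\dots,t_b$ without changing $\varphi$.
Each normal factorization $f$ of type $(a,b,c)$ is obtained exactly once in this way, and
$\Gamma(f)=\Gamma(f'')\dist(d_r,\mov(f''))^2$ by \eqref{gramstep}. Therefore
\[
  B=(N-2)!\sum_{f\text{ normal},\;a\geq1}\frac{\varphi(f)}{2^{a-1}\,(a-1)!\,b!\,c!\;\Gamma(f)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
If $k=0$, then $l+N=\ell(g)$. Every element of $\F_1(l,N)$ is normal of type $(0,0,N)$ and has
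$\Gamma=1$, and no other type occurs. So the identity holds. If $k\geq1$, we may assume $N\geq1$,
since otherwise $\F(l,N)$ is empty. We substitute Lemmas~\ref{lemA} and~\ref{lemB} in
Lemma~\ref{step}, and divide by $k=a+b$.
\end{proof}

The Gram determinant can be expressed with group elements only. For a normal factorization, let
$h=wu^{-1}g\,r_1\cdots r_a$. It is shown in Appendix~\ref{appen} that
\begin{equation}\label{gramdet}
  \frac{1}{\Gamma(f)\,I(r_1)\cdots I(r_a)}=\frac{I(w)\,I(g)}{I(u)\,I(h)} .
\end{equation}
Exchanging $r_i$ and $r_i^{-1}$ is a Hurwitz move, and it preserves normality and $\Gamma$. Moreover,
$I(r)=1-\det r$, so that $1/I(r)+1/I(r^{-1})=1$. By averaging over these exchanges, we may replace
$2^{-a}$ with $\prod_i1/I(r_i)$ in Theorem~\ref{classes}, which becomes
\begin{equation}\label{classdet}
  \sum_{f\in\F_1(l,N)}\varphi(f)\;=\;N!\sum_{f\text{ normal}}\frac{\varphi(f)}{a!\,b!\,c!}\cdot
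  \frac{I(w)\,I(g)}{I(u)\,I(h)} .
\end{equation}

\begin{defi}
A factorization of $x\in W$ into $\ell(x)$ reflections is called {\it reduced}. Let $\rho(x)$ be the
number of reduced factorizations of $x$, divided by $\ell(x)!$.

Let $n=\dim V$, let $C$ be a conjugacy class of $W$ whose elements have length $l$, and suppose that
$N=2n-l-\ell(g)$ is nonnegative. The {\it double Hurwitz number} $H_W(C,g)$ counts the factorizations
$g=wt_1\cdots t_N$ where $w\in C$, the $t_i$ are reflections, and the factors have no common fixed vector.
\end{defi}

By Proposition~\ref{scott}, there is no such factorization with fewer reflections.

\begin{theo}\label{double}
For any finite complex reflection group $W$, we have
\[
  H_W(C,g)=N!\sum_{w\in C}\;\sum_{u\leq w,\;u\leq g}\;\sum_{X}\;
  \rho(u^{-1}w)\,\rho(u^{-1}g)\,\frac{I(w)\,I(g)}{I(u)\,\det(1-wu^{-1}g\,r_X)} .
\]
The last sum is over the sets $X$ of $n-\ell(w)-\ell(g)+\ell(u)$ reflections for which the
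determinant is nonzero, and $r_X$ is the product of the elements of $X$ in any order.
\end{theo}

\begin{proof}
For this value of $N$, a marked factorization is planar if and only if it has rank $n$. Apply
\eqref{classdet} to the indicator function of the condition that the marked factor is in $C$.
To specify a normal factorization, we choose $w$, then $u$, then reduced factorizations of
$w^{-1}u$ and $u^{-1}g$, and finally the $r_i$. The reduced factorizations contribute
$b!\,c!\,\rho(u^{-1}w)\rho(u^{-1}g)$, since $\rho(x^{-1})=\rho(x)$. By Lemma~\ref{detlemma} and
Equation~\eqref{gramswap}, we have $\Gamma\neq0$ if and only if $\det(1-h)\neq0$. In this case the $r_i$
are distinct, and $I(h)=\det(1-h)$ does not depend on their order.
\end{proof}

For example, let $W$ be dihedral of order $2m$ and let $g$ be a reflection. We sum over the classes
$C$ of reflections, so $N=2$ and the left-hand side is $m^2-1$. In the right-hand side, we have either
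$u=w=g$ and $\#X=1$, or $u=1$ and $X=\emptyset$. We find the classical identity
\[
  m^2-1=2!\,(2+4)\sum_{j=1}^{m-1}\frac{1}{4\sin^2(j\pi/m)} .
\]

\begin{rema}
The numbers $\rho(x)$ are the initial values of our recursion. When $x$ is a Coxeter element of a real
parabolic subgroup, Deligne's formula \cite{deligne} gives them as a product. We have no uniform
formula for the other ones, and our method does not apply to factorizations of positive defect.
\end{rema}

\section{Hurwitz formulas for Weyl groups and for types A and D}\label{secspecial}

We begin with the case where the marked factor is trivial. Let $n=\dim V$, and assume that $W$ has no
fixed vector. Following \cite{dlm1}, a factorization is {\it full} if its factors generate $W$.
Let $\mathcal{G}(g)$ be the set of pairs $(\mathbf{s},X)$, where $\mathbf{s}$ is a reduced factorization of
$g$ and $X$ is a set of $n-\ell(g)$ reflections, such that $\mathbf{s}$ and $X$ together generate $W$.

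\begin{theo}\label{single}
The number of full factorizations of $g$ into $N=2n-\ell(g)$ reflections is
\[
  \frac{N!}{\ell(g)!}\sum_{(\mathbf{s},X)\in\mathcal{G}(g)}\frac{I(g)}{\det(1-g\,r_X)} .
\]
If $W$ is a Weyl group, all the denominators in the sum are equal to its connection index $i(W)$.
\end{theo}

\begin{proof}
Apply \eqref{classdet} with $l=0$, where $\varphi$ is the indicator function of full factorizations.
Then $w=u=1$, $b=0$ and $c=\ell(g)$. The moved lines of $n$ reflections that generate $W$ are
independent, so the condition $\Gamma\neq0$ is automatic.

Suppose now that $W$ is a Weyl group, and let $\alpha_1,\dots,\alpha_n$ be roots of $n$ reflections
that generate it. These reflections meet each conjugacy class of reflections, since each class
has a linear character that is $-1$ on it and $1$ on the other classes. The lattice spanned by the
$\alpha_i$ is $W$-stable, so it contains all the roots. In the same way, the $\alpha_i^\vee$ span the
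coroot lattice. By Lemma~\ref{detlemma}, $\det(1-g\,r_X)$ is the determinant of the matrix
$\langle\alpha_i,\alpha_j^\vee\rangle$ and is positive. So it is equal to $i(W)$.
\end{proof}

To recognize the result of \cite{dlm3}, let $g$ be a parabolic quasi-Coxeter element. Its reduced
factorizations all generate the same parabolic subgroup $W_g$ (see \cite{dlm2}; this fact is only
needed for the comparison). So $\mathcal{G}(g)$ is a Cartesian product, whose second factor is the
set ${\rm RGS}(W,g)$ of {\it relative generating sets}. For a Weyl group, we get
\[
  \big(2n-\ell(g)\big)!\cdot\rho(g)\cdot\#{\rm RGS}(W,g)\cdot\frac{i(W_g)}{i(W)} .
\]
For a complex group, Lemma~\ref{detlemma} identifies each term of the sum with the quotient of
Gram determinants used in \cite{dlm3}. What is new in Theorem~\ref{single} is thus its case-free
proof, and its refinement to Hurwitz classes in Theorem~\ref{classes}.

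We now turn to the symmetric group. If $x\in\mathfrak{S}_n$ has cycles of lengths
$\lambda_1,\dots,\lambda_m$, then
\[
  \ell(x)=n-m,\qquad I(x)=\prod_i\lambda_i,\qquad
  \rho(x)=\prod_i\frac{\lambda_i^{\lambda_i-2}}{(\lambda_i-1)!},
\]
the last formula being due to D\'enes \cite{denes}. The elements $u\leq x$ are obtained by choosing a
noncrossing partition of each cycle of $x$.

\begin{defi}
For a conjugacy class $C$ of $\mathfrak{S}_n$, let $H_\gamma(C,g)$ be the number of transitive
factorizations $g=wt_1\cdots t_N$, where $w\in C$ and the $t_i$ are
\[
  N=2n-2+2\gamma-\ell(w)-\ell(g)
\]
transpositions. Let $\tau_a(w,g)$ be $1/a!$ times the number of sequences of $a$ transpositions
that generate a transitive group together with $w$ and $g$. We set $\tau_a(w,g)=0$ if $a<0$.
\end{defi}

Up to normalization, $H_\gamma(C,g)$ is the double Hurwitz number of genus $\gamma$ studied in \cite{gjv}.

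\begin{theo}\label{typeA}
Let $n\geq2$ and $\gamma\in\{0,1\}$. With $e_0=n$ and $e_1=12$, we have
\[
  H_\gamma(C,g)=\frac{N!}{e_\gamma}\sum_{w\in C}\;\sum_{u\leq w,\;u\leq g}
  \rho(u^{-1}w)\,\rho(u^{-1}g)\,\frac{I(w)\,I(g)}{I(u)}\;\tau_a(w,g),
\]
where $a=n-1+\gamma-\ell(w)-\ell(g)+\ell(u)$.
\end{theo}

\begin{proof}
Given $w$, $u$ and transpositions $r_1,\dots,r_a$, choose reduced factorizations of $u$, $w^{-1}u$
and $u^{-1}g$. Together with the $r_i$, their factors are the $n-1+\gamma$ edges of a multigraph on
$\{1,\dots,n\}$. It is connected if and only if $w$, $g$ and the $r_i$ generate a transitive group.

For $\gamma=0$, apply Theorem~\ref{double} to the reflection representation, of dimension $n-1$.
By Lemma~\ref{detlemma}, the determinant is nonzero exactly when the multigraph is a tree. In this
case $wu^{-1}g\,r_X$ is an $n$-cycle, and the determinant is $n$.

For $\gamma=1$, we use the group $D_n\subset\mathbb{F}_2^n\rtimes\mathfrak{S}_n$ acting on $\mathbb{C}^n$.
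A {\it balanced lift} of a permutation $x$ is a conjugate of $x$ by a diagonal sign matrix, i.e.
an element $(z,x)$ with $z\in\im(1-x)$ over $\mathbb{F}_2$. There are $2^{\ell(x)}$ of them, and
the reflections of $D_n$ are the balanced lifts of transpositions. An element of $D_n$ that is below a permutation
fixes $(1,\dots,1)$, so it is a permutation. It follows that everything below a balanced lift is a balanced
lift, and that $\ell$, $I$ and $\rho$ take the same values on $x$ and on its balanced lifts.

Let $\varphi$ be the indicator function of the following invariant condition: the marked factor is a
balanced lift of an element of $C$, and the underlying permutations generate a transitive group.
We write \eqref{classdet} for each balanced lift of $g$, and add up these equations. Since
$N=2n-\ell(w)-\ell(g)$, planar means of rank $n$.

Consider the left-hand side, and let $f$ be counted by $H_1(C,g)$. The choices of a balanced lift for
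each factor of $f$ form the space $Z(f)$ taken over $\mathbb{F}_2$, which has dimension $\ell(w)+N$.
The product is balanced if and only if $\partial_f(z)\in\im(1-g)$. By \eqref{triang} and transitivity, the
image of $\partial_f$ is the hyperplane of vectors with even weight, and it contains $\im(1-g)$. So there are
\[
  2^{\ell(w)+N-(n-1)+\ell(g)}=2^{n+1}
\]
choices with a balanced product. By transitivity again, those having a common fixed vector are the
$2^{n-1}$ conjugates of $f$ by sign matrices. So the left-hand side is $3\cdot2^{n-1}H_1(C,g)$.

Consider the right-hand side. A normal factorization with $\varphi=1$ projects to permutations
$w,t_i,r_i,s_i$ such that $u\leq w$ and $u\leq g$, and such that the multigraph above is connected. It has
$n$ edges, hence a unique cycle. Conversely, let us start from such permutations. Choosing balanced
lifts of $u$ and of the $t_i$, $r_i$, $s_i$ amounts to choosing a root $\varepsilon_i\pm\varepsilon_j$ for
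each edge $\{i,j\}$. The resulting lifts of $w$ and $g$ are balanced, being products of reflections
along forests. Among these $2^n$ choices, exactly half give independent roots, as this depends on the
product of the signs along the cycle. The matrix of the roots then has determinant $\pm2$, so
$I(h)=4$ by Lemma~\ref{detlemma}. So the right-hand side is $2^{n-1}N!/4$ times the double sum in the
statement, and the result follows.
\end{proof}

For example, let $n=3$ and $\gamma=1$, let $C$ be the class of $3$-cycles, and let $g\in C$. Then $N=2$, and a
direct count gives $H_1(C,g)=6$. In the formula, the term $u=w=g$ has $a=1$ and contributes $3\cdot3$.
The six terms where $u$ is a transposition have $a=0$, and each contributes $9/2$. We get
\[
  \tfrac{2!}{12}\big(9+6\cdot\tfrac92\big)=6 .
\]

Let us compare with earlier results. Take $C=\{1\}$, and let $g$ have $m$ cycles. For $\gamma=0$,
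Cayley's formula gives $\tau_{m-1}(1,g)=n^{m-2}I(g)$, and we recover Hurwitz's formula. For $\gamma=1$,
the numbers $H_1(\{1\},g)$ were first determined by Vakil \cite{vakil} and by Goulden and Jackson
\cite{gj1}. They are an input in \cite{dlm3}, whereas here they come out of the type D case.
For arbitrary $C$, other positive expressions are known: as a sum over tropical covers in any genus
\cite{cjm}, and as a sum over trees in genus $0$ \cite{dps}. We do not know of an earlier
occurrence of the formula in Theorem~\ref{typeA}.

\appendix

\section{Properties of the determinants}\label{appen}

We prove here Equation~\eqref{gramdet}. The next lemma is a variant of the classical expression of
a product of reflections in terms of the matrix of their roots.

\begin{lemm}\label{detlemma}
Let $x_1,\dots,x_m\in G$, and let $V'$ be a subspace of dimension $\sum_i\ell(x_i)$ that contains
every $\mov(x_i)$. Then the determinant of $1-x_1\cdots x_m$ on $V'$ is
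\[
  I(x_1)\cdots I(x_m)\,\big[\mov(x_1),\dots,\mov(x_m)\big].
\]
\end{lemm}

\begin{proof}
Let $f=(x_1,\dots,x_m)$, and see $Z(f)$ as an orthogonal sum. Let $\iota:Z(f)\to V'$ be the map
$z\mapsto\sum_iz_i$. On $V'$ we have $\kappa_f=\Lambda\iota^*$, where $\Lambda$ acts by $1-x_i$ on the
$i$th summand. By \eqref{triang}, we have $\partial_f=\iota T$, where $T$ is block unitriangular.
So $1-x_1\cdots x_m=\iota T\Lambda\iota^*$ on $V'$. Since $Z(f)$ and $V'$ have the same dimension,
its determinant is $\det(\Lambda)\det(\iota^*\iota)$, and $\iota^*\iota$ is the Gram matrix.
\end{proof}

Take $w,u,r_1,\dots,r_a$ with $u\leq w$ and $u\leq g$, and define $Y$, $\Gamma$ and $h$ as in
Section~\ref{secdouble}. Let $S=\mov(u^{-1}g)$, and let $R$ stand for the list of the lines
$\mov(r_i)$. The sum $\mov(w)=\mov(u)\oplus Y$ is orthogonal, and $\mov(g)=\mov(u)\oplus S$. A
change of basis in $\mov(g)$ gives
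\begin{equation}\label{gramswap}
  [\mov(w),S,R]=[\mov(u),S,Y,R]=[\mov(u),S]\cdot\Gamma .
\end{equation}
If $\Gamma\neq0$, Lemma~\ref{detlemma} applies to $h$ and to $g$, and shows that
\begin{align*}
  I(h)&=I(w)\,I(u^{-1}g)\,I(r_1)\cdots I(r_a)\,[\mov(w),S,R],\\
  I(g)&=I(u)\,I(u^{-1}g)\,[\mov(u),S].
\end{align*}
Dividing the first equation by the second one and using \eqref{gramswap}, we obtain \eqref{gramdet}.

\begin{thebibliography}{99}

\bibitem{carter} R. W. Carter, Conjugacy classes in the Weyl group, {\it Compositio Math.} 25 (1972), 1--59.

\bibitem{cjm} R. Cavalieri, P. Johnson and H. Markwig, Tropical Hurwitz numbers, {\it J. Algebraic Combin.} 32 (2010), 241--265.

\bibitem{deligne} P. Deligne, Letter to E. Looijenga, 1974.

\bibitem{denes} J. D\'enes, The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs, {\it Publ. Math. Inst. Hungar. Acad. Sci.} 4 (1959), 63--71.

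\bibitem{dlm1} T. Douvropoulos, J. B. Lewis and A. H. Morales, Hurwitz numbers for reflection groups I: Generatingfunctionology, {\it Enumer. Comb. Appl.} 2 (2022).

\bibitem{dlm2} T. Douvropoulos, J. B. Lewis and A. H. Morales, Hurwitz numbers for reflection groups II: Parabolic quasi-Coxeter elements, {\it J. Algebra} 641 (2024).

\bibitem{dlm3} T. Douvropoulos, J. B. Lewis and A. H. Morales, Hurwitz numbers for reflection groups III: Uniform formulae, {\it J. Lond. Math. Soc.} 111 (2025).

\bibitem{dps} E. Duchi, D. Poulalhon and G. Schaeffer, Bijections for simple and double Hurwitz numbers, preprint, 2014.

\bibitem{gj0} I. P. Goulden and D. M. Jackson, Transitive factorisations into transpositions and holomorphic mappings on the sphere, {\it Proc. Amer. Math. Soc.} 125 (1997), 51--60.

\bibitem{gj1} I. P. Goulden and D. M. Jackson, A proof of a conjecture for the number of ramified coverings of the sphere by the torus, {\it J. Combin. Theory Ser. A} 88 (1999), 246--258.

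\bibitem{gjv} I. P. Goulden, D. M. Jackson and R. Vakil, Towards the geometry of double Hurwitz numbers, {\it Adv. Math.} 198 (2005), 43--92.

\bibitem{hurwitz} A. Hurwitz, Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten, {\it Math. Ann.} 39 (1891), 1--60.

\bibitem{jv} M. Josuat-Verg\`es, Refined enumeration of noncrossing chains and hook formulas, {\it Ann. Comb.} 19 (2015), 443--460.

\bibitem{kl} M. E. Kazarian and S. K. Lando, Towards an intersection theory on Hurwitz spaces, {\it Izv. Math.} 68 (2004), 935--964.

\bibitem{lr} J. B. Lewis and V. Reiner, Circuits and Hurwitz action in finite root systems, {\it New York J. Math.} 22 (2016), 1457--1486.

\bibitem{reading} N. Reading, Chains in the noncrossing partition lattice, {\it SIAM J. Discrete Math.} 22 (2008), 875--886.

\bibitem{scott} L. L. Scott, Matrices and cohomology, {\it Ann. of Math.} 105 (1977), 473--492.

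\bibitem{vakil} R. Vakil, Genus 0 and 1 Hurwitz numbers: recursions, formulas, and graph-theoretic interpretations, {\it Trans. Amer. Math. Soc.} 353 (2001), 4025--4038.

\end{thebibliography}

\end{document}
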